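\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}
\begin{center}
{\Large \bf On the least CP-violation in the decay of neutral kaons}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The weakest CP-violating interaction able to reproduce the standard decay
law of neutral kaons is determined, with arbitrary hidden states and an
arbitrary CP-symmetric environment allowed. Its norm lies between $0.92$
and $0.95$ of the usual value $|{\rm Im}\,M_{12}|$. The exact ratio is
found in the limit of small CP-violation and small $\tau_S/\tau_L$.
\end{abstract}

It is well known~\cite{PDG} that neutral kaons form the CP-even and CP-odd
combinations
\begin{equation}
K_1=\frac{K^0+\bar K^0}{\sqrt2},\qquad K_2=\frac{K^0-\bar K^0}{\sqrt2}.
\end{equation}
The two-pion decay of the long-lived kaon~\cite{Ch} is attributed to
their mixing~\cite{Wo}. With time measured in units of $2\tau_S$, the
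evolution in the basis $K_1,K_2$ is $V(t)=e^{-iHt}$, where
\begin{equation}
H=M-\frac i2\Gamma,\qquad
M=\begin{pmatrix}0&i\mu\\-i\mu&d\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}2&0\\0&\gamma\end{pmatrix}.
\label{eq:H}
\end{equation}
The amplitude of decay at time $t$ is $AV(t)$. Here $A$ maps the kaon
states to the final states, conserves CP, and obeys $A^\dagger A=\Gamma$.
In particular, the state $\sum c_aK_a$ decays into two pions at the rate
$\sum c_a^*R_{ab}c_b$, with
\begin{equation}
R_{ab}(t)=2B\,V_{1a}^*(t)V_{1b}(t),
\label{eq:R}
\end{equation}
where $B$ is the two-pion branching ratio of $K_1$. The rates in all
channels, at all times and for all $c_a$, will be called the standard
decay law. Direct CP-violation, $|\epsilon'/\epsilon|\approx
1.7\times10^{-3}$, is not included in this law. The data~\cite{PDG} give
\begin{equation}
d=2\tau_S\Delta m=0.948,\qquad \gamma<0.0036,\qquad
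\mu<0.0031,\qquad B>0.998,
\label{eq:num}
\end{equation}
with $\gamma\approx2\tau_S/\tau_L$ and $\mu\approx|\epsilon|\sqrt{1+d^2}$.
The parameter $\mu$ is $|{\rm Im}\,M_{12}|$ of the $K^0,\bar K^0$ basis
and corresponds to $1.13\times10^{-8}$~eV.

There have been attempts to keep CP exact by adding hidden
states~\cite{NS}. Khokhlov~\cite{Kh} proposed instead that the decay of
either of $K_S$, $K_L$ gives rise to the other, and obtained the fraction
$2\tau_S/\tau_L$ of two-pion events among the late decays. A CP-invariant
conversion can produce late two-pion decays. It cannot produce the
measured difference between the rates of $K^0$ and $\bar K^0$~\cite{CP},
so the data cannot be explained without CP-violation. This does not say how
much CP-violation is needed. The value of $\mu$ is extracted within
two-state models, either eq.~(\ref{eq:H}) or its extension by a few
decoherence parameters~\cite{HP,EL}, and an enlarged theory might manage
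with far less. Below the minimum over all such theories is found.

Let the Hilbert space contain the kaon, its decay products, and any hidden
states or environment. CP is a unitary operator $U$ with $U^2=1$. The
Hamiltonian may depend on time. It is the sum of a part commuting with $U$
and a part $W$ anticommuting with $U$. The strength of CP-violation is
\begin{equation}
v=\sup_t\|W(t)\|.
\end{equation}
In the interaction picture of the CP-invariant part, $i\psi'=W(t)\psi$,
where a prime denotes $d/dt$. Three assumptions are made.

(i) The hidden states and the environment are CP-symmetric when the kaon
is produced. After purification, $K_1$ and $K_2$ are then unit vectors
$\psi_1(0)$ and $\psi_2(0)$ with $U=+1$ and $U=-1$.

(ii) Decays are recorded in a CP-symmetric way. A decay into the channel
$f$ at time $t$ is described by a projection-valued measure $\Pi_f(dt)$
with $U\Pi_fU=\Pi_{\bar f}$.

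(iii) A decay which has occurred is not altered afterwards. That is,
$W=NWN$, where $N(t)=1-\sum_f\Pi_f([0,t])$ projects on the undecayed
states. An interaction among the products which preserves the record
changes no rate and is omitted.

Neither exponential decay nor Markovian evolution is assumed. Conversion of
$K_2$ into $K_1$ by the environment is allowed, and the pions may be
accompanied by unobserved CP-odd quanta. Writing $\Pi$ for the two-pion
measure, the rates and the survival probabilities are
\begin{equation}
R_{ab}(t)\,dt=\langle\psi_a|\Pi(dt)|\psi_b\rangle,\qquad
S_a(t)=\|N(t)\psi_a(t)\|^2\le1.
\end{equation}
In the first expression the states are taken at any later time. All decay
rates are supposed to be bounded.

This scheme contains every finite Weisskopf--Wigner system
\begin{equation}
\xi'=(G-iW)\xi,\qquad G+G^\dagger=-L^\dagger L,
\label{eq:WW}
\end{equation}
with locally bounded, CP-conserving $G(t)$ and decay amplitude $L(t)$.
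Indeed, let $Z'=GZ$, $Z(0)=1$ and
$Z_\infty=(\lim_{t\to\infty}Z^\dagger Z)^{1/2}$. Define $J_t\xi$ as the
pair formed by the outgoing wave $L(s)Z(s)Z(t)^{-1}\xi$, $s>t$, and the
undecaying remainder $Z_\infty Z(t)^{-1}\xi$. Then $J_t$ is an isometry,
$\Pi_f$ selects the channel and time of the wave, and the interaction is
$J_tWJ_t^\dagger$. Thus eq.~(\ref{eq:H}) is a theory with $v=\mu$. Let
$v_{\min}\le\mu$ be the infimum of $v$ over all theories which reproduce
the standard decay law.

Consider the parts of the two states which have the wrong CP,
\begin{equation}
\chi_1=\tfrac12(1-U)\psi_1,\qquad \chi_2=\tfrac12(1+U)\psi_2.
\end{equation}
They vanish at $t=0$ and obey $i\chi_a'=W(\psi_a-\chi_a)$. Put
$Y_a=\|N\chi_a\|^2$ and $r_a\,dt=\|\Pi(dt)\chi_a\|^2$. Since $W=NWN$ and
$N$ commutes with $U$, one has $(\|\chi_a\|^2)'\le2v\sqrt{Y_aS_a}$. The
decayed part $\|\chi_a\|^2-Y_a$ grows at a rate not less than $r_a$. Hence
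\begin{equation}
Y_a'\le2v\sqrt{Y_aS_a}-r_a,\qquad
Y_a(T)+\int_0^Tr_a\,dt\le v^2\Big(\int_0^T\sqrt{S_a}\,dt\Big)^2.
\label{eq:Y}
\end{equation}
The second inequality is a speed limit of the usual kind~\cite{MT,YI}. The
first also takes into account that probability which has decayed is no
longer available for interference.

Call $\lambda(t)$ a weight on $(0,T)$ if it is continuously
differentiable, $\lambda>0$, $\lambda'<0$, and $t\lambda$ is bounded.
Completing the square in $\sqrt{Y_a}$ gives
$(\lambda Y_a)'\le v^2S_a\lambda^2/|\lambda'|-\lambda r_a$. As
$0\le Y_a\le v^2t^2$, integration yields
\begin{equation}
\int_0^T\lambda r_a\,dt\le v^2\int_0^T\frac{\lambda^2}{|\lambda'|}\,S_a\,dt.
\label{eq:w}
\end{equation}
A convenient family of weights is
\begin{equation}
\lambda_\nu=\frac{\nu}{e^{\nu t}-1}=\nu\sum_{n=1}^\infty e^{-n\nu t},
\qquad \frac{\lambda_\nu^2}{|\lambda_\nu'|}=e^{-\nu t}.
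\end{equation}
The rates $r_a$ are not observed, but they control the interference term.
As $\Pi$ commutes with $U$, the element $R_{12}$ is the sum of a CP-even
and a CP-odd contribution. The Schwarz inequality for each gives
\begin{equation}
|R_{12}|\le\sqrt{R_{11}r_2}+\sqrt{R_{22}r_1}.
\label{eq:CS}
\end{equation}

Let $R,\bar R$ be the two-pion rates and $S,\bar S$ the survival
probabilities of $K^0,\bar K^0$. Then $R-\bar R=2{\rm Re}\,R_{12}$,
$R+\bar R=R_{11}+R_{22}$ and $S+\bar S=S_1+S_2$. By eq.~(\ref{eq:CS}),
$(R-\bar R)^2\le4(R+\bar R)(r_1+r_2)$. The Schwarz inequality in $t$ and
eq.~(\ref{eq:w}) with $\lambda_2$ now give
\begin{equation}
\Big[\int_0^\infty\! e^{-t}(R-\bar R)\,dt\Big]^2\le
2v^2\int_0^\infty\!(1-e^{-2t})(R+\bar R)\,dt
\int_0^\infty\! e^{-2t}(S+\bar S)\,dt.
\label{eq:tag}
\end{equation}
This contains only weighted event counts from two beams. For the standard
law the three integrals are $8\mu/[3(4+d^2)]$, $1/2$ and $3/4$, apart from
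relative corrections of order $\gamma$ and
$\mu^2/\gamma\approx3\times10^{-3}$. The two beams alone therefore require
$v\gtrsim0.62\mu$.

More follows when all superpositions are used. First note that the phase
in the definition of CP is not at one's disposal.
Eqs.~(\ref{eq:Y}), (\ref{eq:CS}) imply
$\int_0^t|R_{12}|\,ds=O(t^{3/2})$. If $K^0,\bar K^0$ are rephased by
$e^{\pm i\vartheta}$, eq.~(\ref{eq:R}) gives
$|R_{12}(0)|=B|\sin2\vartheta|$. So finite $v$ leaves only the freedom
$U\to-U$, which does not change $W$. Next, eq.~(\ref{eq:CS}) and
$|R_{12}|^2\le R_{11}R_{22}$ give
$r_2\ge|R_{12}|^2/R_{11}-2R_{22}\sqrt{r_1/R_{11}}$. Apply
eq.~(\ref{eq:w}) to $r_2$, and the Schwarz inequality with the second of
eqs.~(\ref{eq:Y}) to $r_1$. The result is
\begin{equation}
\int_0^T\lambda\frac{|R_{12}|^2}{R_{11}}\,dt\le
v^2\int_0^T\frac{\lambda^2}{|\lambda'|}\,dt
+2v\Big(\int_0^T\lambda^2\frac{R_{22}^2}{R_{11}}\,dt\Big)^{1/2}
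\int_0^T\sqrt{S_1}\,dt.
\label{eq:main}
\end{equation}
Eqs.~(\ref{eq:tag}), (\ref{eq:main}) hold for arbitrary rates, with or
without direct CP-violation.

For the standard law $|R_{12}|^2/R_{11}=R_{22}=2B|V_{12}|^2$. Put
\begin{equation}
\alpha=1+id,\qquad g(t)=\int_0^te^{-\alpha^*s}ds,\qquad
\delta=\frac\gamma2+\mu^2,
\end{equation}
so that $|g|\le1-e^{-t}$. Eq.~(\ref{eq:H}) implies
\begin{gather*}
V_{12}'=-V_{12}+\mu V_{22},\qquad
V_{22}'=-(\gamma/2+id)V_{22}-\mu V_{12},\\
V(t)K_1=e^{-t}K_1-\mu\int_0^te^{-s}V(t-s)K_2\,ds.
\end{gather*}
Since $\|V\|\le1$, one obtains in turn
\begin{gather}
|V_{12}|\le\mu(1-e^{-t}),\qquad |V_{22}-e^{-idt}|\le\delta t,\nonumber\\
|V_{12}-\mu e^{-idt}g|\le\mu\delta\,t(1-e^{-t}),\label{eq:V}\\
|V_{11}-e^{-t}|\le\mu^2,\qquad \sqrt{S_1}\le e^{-t}+\mu.\nonumber
\end{gather}
Let $\mu\to0$, $\gamma\to0$, $B\to1$ at fixed $d$, $T$, $\lambda$. The last
term of eq.~(\ref{eq:main}) is then $O(v\mu^2)$, and therefore
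\begin{equation}
\liminf\frac{v_{\min}}{\mu}\ge\kappa,\qquad
\kappa^2=\sup_{T<\infty,\,\lambda}\
\frac{2\int_0^T\lambda|g|^2\,dt}{\int_0^T(\lambda^2/|\lambda'|)\,dt}.
\label{eq:kappa}
\end{equation}
In particular $\kappa\le1$. The Laplace transform of $|g|^2$ is
\begin{equation}
F(s)=\frac{2(s+1)}{s(s+2)(s^2+2s+1+d^2)},
\end{equation}
so the weight $\lambda_\nu$ gives $\kappa^2\ge2\nu^2\sum_nF(n\nu)$. For
$d=0$, $\nu=1$ this gives $\kappa=1$. For $d=0.948$, $\nu=4/3$ the first
five terms are $0.165533$, $0.041085$, $0.016088$, $0.007897$, $0.004447$.
The rest exceed $1/108+1/729$, because $F(s)\ge2/(s+1)^3$ and the latter
function is convex. Hence
\begin{equation}
2\int_0^\infty\lambda_{4/3}|g|^2\,dt>0.6551,\qquad \kappa>0.934.
\label{eq:low}
\end{equation}
For comparison, the ordinary speed limit gives only
$v^2\ge2\mu^2T^{-2}\int_0^T|g|^2dt$, or about $0.6\mu$ for $v$ at the best
$T$.

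Now take the values (\ref{eq:num}) without passing to the limit. Let
$v\le\mu$, $T=6$ and
$\lambda=\lambda_{4/3}\le\frac43e^{-4t/3}/(1-e^{-t})$. By
eqs.~(\ref{eq:V}), the left side of eq.~(\ref{eq:main}) divided by $\mu^2$
is at least
\begin{multline*}
B\Big[0.6551-2\int_6^\infty\lambda\,dt
-4\delta\int_0^\infty\lambda t(1-e^{-t})^2dt\Big]\\
>0.998\,(0.6551-0.0007-0.0037)>0.649.
\end{multline*}
For $t\le6$ one has $|V_{11}|^2\ge0.992\,e^{-2t}$, and so
\[
\int_0^6\lambda^2\frac{R_{22}^2}{R_{11}}\,dt\le
\frac{2\mu^4}{0.992}\cdot\frac{16}{9}
\int_0^\infty e^{-2t/3}(1-e^{-t})^2dt<2.42\mu^4.
\]
Also $\int_0^6\sqrt{S_1}\,dt<1.02$. The last term of eq.~(\ref{eq:main}) is
thus below $3.2\mu^3<0.01\mu^2$. There remains
$0.639\mu^2<\frac34v^2$, whence
\begin{equation}
v_{\min}>0.92\mu.
\label{eq:092}
\end{equation}

It remains to construct theories which approach the bound
(\ref{eq:kappa}). Two hidden states suffice. The construction prescribes a
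Gram matrix and recovers the dynamics from it, as is done for quantum query
algorithms~\cite{Mo,BY}. Take an absolutely continuous complex function
$z(t)$ and real function $y(t)$, with $z(0)=y(0)=0$ and $y>0$ for $t>0$.
Define
\begin{equation}
w=1+\alpha z-z',\qquad b=y'+\frac{|z|^2}{y}.
\label{eq:wb}
\end{equation}
Suppose that $z,y,w,b$ are bounded and that $z/y$ is bounded on finite
intervals. For small $\mu$ and $\gamma>0$ put
\begin{gather*}
c=\sqrt{1-\mu^2|z|^2},\qquad
n_1=\begin{pmatrix}c\\-\mu z^*\end{pmatrix},\qquad
n_2=\begin{pmatrix}\mu z\\c\end{pmatrix},\\
\theta=\sqrt{\gamma/2},\qquad q_1=1-\theta^2\mu^2y^2,\qquad q_2=\mu^2y^2.
\end{gather*}
The vectors $n_1,n_2$ are orthonormal. Let $X_+$ be the $2\times2$ matrix
with rows $\sqrt{q_j}\,n_j^\dagger$, and $X_-$ the one with rows
$\sqrt{1-q_j}\,n_j^\dagger$. Then $Q=X_+^\dagger X_+=1-X_-^\dagger X_-$.

The model has two CP-even amplitudes $\xi_+$ and two CP-odd amplitudes
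$\xi_-$. For the initial kaon state $\xi_0$ they are to be
$\xi_\pm=X_\pm V\xi_0$. At $t=0$ this makes $K_1$ even and $K_2$ odd. Split
$A=A_++A_-$ into the parts acting on $K_1$ and $K_2$, let
$\Gamma_\pm=A_\pm^\dagger A_\pm$, and choose the CP-conserving decay
amplitudes $L_\pm=A_\pm X_\pm^{-1}$. Then
\begin{equation}
L_+\xi_++L_-\xi_-=AV\xi_0,
\end{equation}
so the standard law is reproduced exactly in every channel. For any matrix
$D(t)$, the functions $\xi_\pm$ solve the first of eqs.~(\ref{eq:WW}) with
\begin{gather}
W=\begin{pmatrix}0&iD\\-iD^\dagger&0\end{pmatrix},\qquad
G=\begin{pmatrix}G_+&0\\0&G_-\end{pmatrix},\nonumber\\
G_+=(X_+'-iX_+H-DX_-)X_+^{-1},\\
G_-=(X_-'-iX_-H+D^\dagger X_+)X_-^{-1}.\nonumber
\end{gather}
Multiply the conditions $G_\pm+G_\pm^\dagger=-L_\pm^\dagger L_\pm$ by
$X_\pm^\dagger$ on the left and $X_\pm$ on the right. Both reduce to
\begin{equation}
X_+^\dagger DX_-+X_-^\dagger D^\dagger X_+=E,\qquad
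E=Q'+i[M,Q]-\tfrac12\{\Gamma,Q\}+\Gamma_+.
\label{eq:E}
\end{equation}
In the basis $n_1,n_2$, with $\Gamma_j=n_j^\dagger\Gamma n_j$, direct
substitution gives
\begin{align*}
E_{11}&=\theta^2\mu^2y\,(\Gamma_1y-2b),\qquad
E_{22}=\mu^2y\,(2b-\Gamma_2y),\\
E_{12}&=\mu(q_1-q_2)(c^2+\mu^2z^2+idcz-cz'+c'z)\\
&\quad+\mu cz\,[2-(1-\gamma/2)(q_1+q_2)].
\end{align*}
Eq.~(\ref{eq:E}) is solved by
\[
D_{jj}=\frac{E_{jj}}{2\sqrt{q_j(1-q_j)}},\qquad
D_{12}=\frac{E_{12}}{\sqrt{q_1(1-q_2)}},\qquad D_{21}=0.
\]
Since $\Gamma_1=2+O(\mu^2)$ and $\Gamma_2=\gamma+O(\mu^2)$, one has,
uniformly in $t$,
\begin{equation}
\frac D\mu=\begin{pmatrix}\theta(y-b)&w+\gamma z/2\\
0&b-\gamma y/2\end{pmatrix}+O(\mu^2).
\label{eq:D}
\end{equation}

Although $X_\pm(0)$ are singular, the coefficients of the model stay
bounded as $t\to0$. For $L_\pm$ this follows from the boundedness of $z/y$.
In $G_+$ only the second column contains $1/y$. Its upper element, and the
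real part of its diagonal element, are bounded because
$G_++G_+^\dagger=-L_+^\dagger L_+$. The imaginary part of the diagonal
element is bounded because $y$ and $D_{22}$ are real. The same applies to
the first column of $G_-$. The model is therefore an admissible theory. As
$\|W\|^2\le\sum|D_{jk}|^2$, it follows that
\begin{equation}
\limsup\frac{v_{\min}}{\mu}\le\sup_t\sqrt{|w|^2+b^2}.
\label{eq:up}
\end{equation}

To choose $z$ and $y$, consider for $k>0$ the Abel equation
\begin{equation}
h'=k-\frac{|g|^2}{h},\qquad h=kt+O(t^2)\quad(t\to0).
\label{eq:Abel}
\end{equation}
Since $|g|\le t$, its integral form is a contraction near $t=0$ on the set
$|h-kt|\le kt/2$, in the norm $\sup|h|/t$. The solution continues until $h$
vanishes. Suppose that this happens at a finite $T$. As in the theory of
Hardy inequalities~\cite{Be}, the solution supplies its own weight,
$\lambda=\exp(-k\int_{T/2}^tds/h)$, for which
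\[
(\lambda h^2)'=k^2\lambda^2/|\lambda'|-2\lambda|g|^2.
\]
The left side integrates to zero. The ratio in eq.~(\ref{eq:kappa}) then
equals $k^2$, so $k\le\kappa$. Conversely, if $h$ stays positive, the
derivation of eq.~(\ref{eq:w}) applies with $Y=h^2$, $r=2|g|^2$, $S=1$,
$v=k$, and gives $k\ge\kappa$. Thus $\kappa$ is the threshold above which
the solution of eq.~(\ref{eq:Abel}) stays positive.

Let $\kappa<k<1$. If $h$ reaches $1/k$, hold it at this value from then on.
Define $\beta$ by $(h^2)'=2\beta h^2-2|g|^2$. Before that moment
$\beta=k/h$, and afterwards $\beta=k^2|g|^2$. Hence $0<\beta h\le k$,
$\beta=1/t+O(1)$ near zero, and $\beta$ has a positive lower bound for
$t\ge1$. Put
\begin{equation}
u(t)=2\int_t^\infty g(s)\exp\Big[-\alpha(s-t)-\int_t^s\beta\Big]ds,
\qquad z=g-u.
\end{equation}
From $u'=(\alpha+\beta)u-2g$ and $g'=1-\alpha^*g$ one finds
\[
w=\beta u,\qquad (h^2-|u|^2)'=2\beta(h^2-|u|^2)-2|z|^2.
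\]
As $h$ and $u$ are bounded, the last equation gives
\begin{equation}
h^2-|u|^2=2\int_t^\infty|z(s)|^2\exp\Big[-2\int_t^s\beta\Big]ds\ge0.
\label{eq:y}
\end{equation}
Call this quantity $y^2$. Then $|u|\le h$ and $|w|\le k<1$. If $y$ vanished
at some $t>0$, then $z$ would vanish afterwards and $w$ would equal $1$,
which is impossible. Near zero $|z|\le2t$, while eq.~(\ref{eq:y}) gives
$y(t)\ge y(1)\exp(-\int_t^1\beta)\ge{\rm const}\cdot t$. So $z$ and $y$
meet the requirements stated above. Finally $b=\beta y$, and
\[
|w|^2+b^2=\beta^2h^2\le k^2.
\]
Letting $k\to\kappa$ in eq.~(\ref{eq:up}) and comparing with
eq.~(\ref{eq:kappa}), one obtains for every $d$
\begin{equation}
\frac{v_{\min}}{\mu}\to\kappa(d)\qquad(\mu\to0,\ \gamma\to0,\ B\to1).
\label{eq:lim}
\end{equation}
When $\kappa=1$ this follows directly from $v_{\min}\le\mu$.

For $d=0.948$ an elementary choice comes close to the optimum. With
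$x=1-e^{-t}$, take
\begin{equation}
z=(0.12+0.2i)x+(-0.05+0.09i)x^2,\qquad y=x/4.
\end{equation}
Eqs.~(\ref{eq:wb}) give
\begin{align*}
w&=0.88-0.2i+(0.1504+0.33376i)x+(-0.23532+0.2226i)x^2,\\
b&=0.25-0.0324x+0.096x^2+0.0424x^3.
\end{align*}
Expanding, and using $x^6\le x^5\le x^4$, one finds
\[
|w|^2+b^2\le0.877+0.115x-0.32x^2+0.093x^3+0.122x^4.
\]
For $x\le1/2$ the right side is at most $0.877+0.115x-0.243x^2<0.891$. For
$x\ge1/2$ it is convex, and at $x=1$ it equals $0.887$. Together with
eq.~(\ref{eq:low}) this gives
\begin{equation}
0.934<\kappa(0.948)<0.944.
\end{equation}
Here $|z|<0.3$, $|z'|<0.4$, $y\le0.25$ and $0<b\le0.356$. At the values
(\ref{eq:num}), the $O(\mu^2)$ terms in eq.~(\ref{eq:D}) are below
$10^{-4}$, the terms $\gamma z/2$ and $\gamma y/2$ are below
$6\times10^{-4}$, and $\theta^2(y-b)^2<3\times10^{-4}$. Hence this model
has $v<0.95\mu$. Combining it with eq.~(\ref{eq:092}),
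\begin{equation}
0.92\,|{\rm Im}\,M_{12}|<v_{\min}<0.95\,|{\rm Im}\,M_{12}|,
\end{equation}
which places $v_{\min}$ between $1.03\times10^{-8}$ and
$1.08\times10^{-8}$~eV.

The four-state model has time-dependent coefficients and is claimed to
reproduce only the standard decay law in vacuum. Its purpose is to show
that the bound (\ref{eq:kappa}) cannot be raised. Thus hidden states can
lower the CP-violation needed for the decay of neutral kaons by more than
five per cent, and no theory obeying (i)--(iii) can lower it by eight per
cent.

\begin{thebibliography}{99}
\bibitem{PDG} S.~Navas et al. (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{Ch} J.H.~Christenson, J.W.~Cronin, V.L.~Fitch and R.~Turlay,
Phys. Rev. Lett. {\bf 13}, 138 (1964).
\bibitem{Wo} L.~Wolfenstein, Phys. Rev. Lett. {\bf 13}, 562 (1964).
\bibitem{NS} K.~Nishijima and M.H.~Saffouri, Phys. Rev. Lett. {\bf 14},
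205 (1965).
\bibitem{Kh} D.L.~Khokhlov, hep-ph/9904374; hep-ph/0005058.
\bibitem{CP} A.~Apostolakis et al. (CPLEAR), Phys. Lett. B {\bf 458}, 545
(1999).
\bibitem{HP} P.~Huet and M.E.~Peskin, Nucl. Phys. B {\bf 434}, 3 (1995).
\bibitem{EL} J.~Ellis, J.L.~Lopez, N.E.~Mavromatos and D.V.~Nanopoulos,
Phys. Rev. D {\bf 53}, 3846 (1996).
\bibitem{MT} L.~Mandelstam and I.~Tamm, J. Phys. (USSR) {\bf 9}, 249
(1945).
\bibitem{YI} B.~Yadin, S.~Imai and O.~G\"uhne, arXiv:2307.09118.
\bibitem{Mo} C.~Mochon, quant-ph/0602032.
\bibitem{BY} A.~Belovs and D.~Yolcu, arXiv:2301.02003.
\bibitem{Be} P.R.~Beesack, Pacific J. Math. {\bf 11}, 39 (1961).
\end{thebibliography}

\end{document}
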